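\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{cite}
\usepackage[british]{babel}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\1}[1]{\mathbf{1}\{#1\}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Cl}{\mathfrak{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\mathrm{e}}
\newcommand{\ud}{\,\mathrm{d}}
\DeclareMathOperator{\Exp}{\mathbb{E}}
\let\Pr\relax
\DeclareMathOperator{\Pr}{\mathbb{P}}
\DeclareMathOperator{\sgn}{sgn}

\title{A short proof of the growth law for long-range\\
one-dimensional internal diffusion-limited aggregation}
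\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the radius $r_m$ of the largest centred interval filled by $m$
particles of internal diffusion-limited aggregation on $\Z$. Da~Costa, Thacker
and Wade proved that $r_m/m \to 1/2$ when the driving walk is centred with finite
variance, and that $r_m/m$ stays away from both $0$ and $1/2$ for symmetric walks
in the domain of normal attraction of an $\alpha$-stable law, $1<\alpha<2$.
We derive both theorems from one supermartingale inequality, which says that the
potential of the cluster is nearly maximal at vacant sites. No renewal theory and
no exit estimates are needed. In the stable case the proof gives more: $r_m/m$
converges almost surely to
$\Gamma(\frac{\alpha+1}{2})/(\sqrt{\pi}\,\Gamma(\frac{\alpha}{2}))$.
\end{abstract}

\tableofcontents

\section{Introduction and main results}

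\subsection{Growth generated by long-range walks}

In internal diffusion-limited aggregation (IDLA), random walkers leave the origin
one at a time, and each settles at the first vacant site that it finds. The
process goes back to Meakin \& Deutch~\cite{md} and Diaconis \& Fulton~\cite{df}.
For simple random walk on $\Z^d$, the limit shape was identified as a ball by
Lawler, Bramson \& Griffeath~\cite{lbg}. Blach\`ere~\cite{blachere} allowed
unbounded jumps, subject to moment conditions stronger than finite variance.

The work closest to ours is that of da~Costa, Thacker \& Wade~\cite{dtw}, on $\Z$.
They showed that zero mean and finite variance suffice for the cluster to be
essentially a centred interval. For symmetric increments in a stable domain of
index $\alpha \in (1,2)$, they showed that the filled interval grows linearly, but
more slowly. Their proofs follow the cluster through a geometric sequence of
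scales. They rest on renewal theory for ladder heights and on Kesten's asymptotics
for exit and hitting probabilities~\cite{kesten-a,kesten-b}, and the upper bound
in the stable case needs a separate argument.

Here we give a shorter proof of both results, which examines the cluster at one
time only and never asks how a walk leaves an interval. Apart from standard facts
of measure-theoretic probability, it uses two textbook results: Wiener's $1/f$
lemma and the Azuma--Hoeffding inequality. It also yields the exact growth rate in
the stable case, which was left open in~\cite{dtw}. The sources of the ideas that
we borrow are given in \S\ref{sec:discussion}.

\subsection{Model and notation}

Let $X$ be a $\Z$-valued random variable, and put $\phi(t) := \Exp(\re^{itX})$.
Let $S^{(1)}, S^{(2)}, \ldots$ be independent random walks started at $0$, with
increments distributed as $X$. Our standing hypothesis is irreducibility.
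\begin{description}
\item[(I)] For each $x \in \Z$ there is an $n \in \N := \{1,2,\ldots\}$ with
$\Pr(S^{(1)}_n = x) > 0$.
\end{description}
Under (I), each walk leaves every finite set, a.s. Also,
\begin{equation}\label{eq:phi}
\phi(t) \neq 1, \text{ for } 0 < |t| \leq \pi,
\end{equation}
because $\phi(t)=1$ forces $\re^{itx}=1$ at every site $x$ that the walk can
reach, including $x=1$.

Starting from $\Cl_0 := \{0\}$, set, for $m \in \N$,
\[
\tau_m := \inf\{ n \geq 0 : S^{(m)}_n \notin \Cl_{m-1} \}, \qquad
\xi_m := S^{(m)}_{\tau_m}, \qquad \Cl_m := \Cl_{m-1} \cup \{\xi_m\}.
\]
Thus $\xi_1, \xi_2, \ldots$ are distinct non-zero integers. Sites outside the
cluster $\Cl_m$ are called \emph{vacant} at time $m$. The inner radius and the
rescaled empirical measure of the cluster are
\[
r_m := \max\{ r \in \Z, \, r \geq 0 : \Z \cap [-r,r] \subseteq \Cl_m \}, \qquad
\mu_m := \frac{1}{m} \sum_{j=1}^m \delta_{\xi_j/m} .
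\]

\subsection{Main results}

The first result is Theorem~1.3 of~\cite{dtw}. Its hypothesis is the following.
\begin{description}
\item[(M)] $\Exp(X^2) < \infty$ and $\Exp X = 0$.
\end{description}

\begin{theorem}\label{thm:light}
If \textup{(I)} and \textup{(M)} hold, then $\lim_{m\to\infty} r_m/m = 1/2$, a.s.
\end{theorem}

For infinite variance we use the next hypothesis, where $1<\alpha<2$.
In~\cite{dtw}, $X$ is also required to be symmetric; we do not need this.
\begin{description}
\item[(S$_\alpha$)] $|t|^{-\alpha}(1-\phi(t)) \to \beta \in (0,\infty)$ as $t \to 0$.
\end{description}
Write $A_\alpha := \pi^{-1}\sin(\pi\alpha/2)$, and define
\begin{equation}\label{eq:ell}
\ell_\alpha := \frac{\Gamma(\frac{\alpha+1}{2})}{\sqrt{\pi}\,\Gamma(\frac{\alpha}{2})},
\qquad
\rho_\alpha(y) := \frac{A_\alpha}{\ell_\alpha}
\int_0^1 \frac{w^\alpha \, \1{w|y| \leq \ell_\alpha}}{(1-w^2)^{\alpha/2}} \ud w .
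\end{equation}

\begin{theorem}\label{thm:heavy}
If \textup{(I)} and \textup{(S$_\alpha$)} hold, with $\alpha \in (1,2)$, then
\[
\lim_{m\to\infty} \frac{r_m}{m} = \ell_\alpha, \text{ a.s.},
\quad\text{and}\quad \frac{\alpha}{4} < \ell_\alpha < \frac12 .
\]
Moreover, a.s., $\mu_m$ converges weakly to the probability measure with density
$\rho_\alpha$.
\end{theorem}

\begin{remark}
Theorem~1.6 of~\cite{dtw} states that, a.s.,
$c_\alpha \leq \liminf r_m/m \leq \limsup r_m/m \leq c'_\alpha$, for some constant
$c'_\alpha < 1/2$ and
\[
c_\alpha = \frac{(\alpha-1)(2-\alpha)^{2-\alpha}}{(4-\alpha)(3-\alpha)^3}.
\]
Since $c_\alpha \leq (\alpha-1)/2 < \alpha/4$, this follows from
Theorem~\ref{thm:heavy}, with $c'_\alpha = \ell_\alpha$. The existence and the
value of the limit answer Problems~1.8 and~1.9 of~\cite{dtw}.
\end{remark}

\subsection{Overview and discussion}
\label{sec:discussion}

If a site $v$ is vacant at time $m$, then none of the first $m$ walkers has taken
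a step from $v$. Hence a bounded function that is superharmonic away from $v$ has
been a supermartingale along all of their paths, whatever the shape of the cluster.
We apply this to $y \mapsto a(y-v)-a(y-w)$, where $a$ is the potential kernel of the
walk and $w$ is any other site. The difference of the two kernels is bounded, so
long jumps need no special treatment. The outcome is that a certain potential of
the cluster is, up to a small error, at least as large at $v$ as at $w$
(Proposition~\ref{prop:vacant}). The rest is deterministic: a counting argument
for finite variance, and a uniqueness argument for infinite variance.

The following heuristic, which is not used in the proofs, explains the value of
$\ell_\alpha$. Let $Y$ be the position at which a symmetric $\alpha$-stable process
from $0$ leaves $(-1,1)$. If $r_m \approx \ell m$, and walkers settle close to where
they land outside the filled interval, then $\mu_m$ is close to the law of
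$\ell U Y$, with $U$ independent and uniform on $[0,1]$. On $[-\ell,\ell]$ this law
has constant density $\Exp(|Y|^{-1})/(2\ell)$, which must equal~$1$. The law of
$Y$ is known~\cite{bgr}, and $1/Y$ is distributed as the variable $W$ in the proof
of Lemma~\ref{lem:explicit}.

Several ingredients are borrowed. Martingales formed by summing combinations of
potential kernels over the cluster are central to the work of Jerison, Levine \&
Sheffield~\cite{jls} on $\Z^2$. Scaling limits of IDLA were described through
free-boundary and obstacle problems by Gravner \& Quastel~\cite{gq} and Levine \&
Peres~\cite{lp}; Fr\'ometa \& Jara~\cite{fj} did the same for a divisible sandpile
with truncated stable jumps. The potential kernel is classical~\cite{spitzer}, and
our use of Wiener's lemma to construct it is modelled on the proof of the renewal
theorem by Erd\H{o}s, Feller \& Pollard~\cite{efp}. Our notion of a saturated
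measure, and the energy proof of uniqueness, are of the kind used for constrained
equilibrium measures by Rakhmanov~\cite{rakhmanov} and Dragnev \& Saff~\cite{ds}.
The integral identity in Appendix~\ref{sec:appendix} belongs to the potential
theory of Riesz~\cite{riesz,bgr}.

Section~\ref{sec:ingredients} contains the analytic preparations, and
\S\ref{sec:proofs} the arguments about the cluster. The whole proof of
Theorem~\ref{thm:light} consists of \S\ref{sec:kernel}, \S\ref{sec:vacant} and
\S\ref{sec:finite}. Theorem~\ref{thm:heavy} uses \S\ref{sec:saturated},
\S\ref{sec:infinite} and the appendix in place of \S\ref{sec:finite}. We do not
address the questions in~\cite{dtw} about $\alpha \leq 1$ or higher dimensions.

\section{Ingredients from random walks and potential theory}
\label{sec:ingredients}

\subsection{The potential kernel}
\label{sec:kernel}

Set $\gamma := 1$ under (M), and $\gamma := \alpha-1$ under (S$_\alpha$). For a
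function $h$ on $\Z$, write $Lh(x) := \Exp h(x+X) - h(x)$. When $1<\alpha<2$, a
change of scale gives the absolutely convergent representation
\begin{equation}\label{eq:fourier}
|x|^\gamma = \frac{1}{\kappa} \int_\R \frac{1-\re^{ixt}}{|t|^{\alpha}} \ud t,
\quad x \in \R, \qquad\text{where }
\kappa := \int_\R \frac{1-\cos t}{|t|^\alpha} \ud t \in (0,\infty).
\end{equation}
The next lemma holds all the information about the walk that we need. The function
$a$ is a multiple of the potential kernel (see~\cite[\S\S 28--29]{spitzer}), but
we construct it directly.

\begin{lemma}\label{lem:kernel}
Assume \textup{(I)}, and either \textup{(M)} or \textup{(S$_\alpha$)}. There exist
$a : \Z \to \R$ and $\lambda>0$ such that $La(x) = \lambda \1{x=0}$ and, with
$g(x) := a(x) - |x|^\gamma$, the quantity
\[
\omega(n) := \sup\{ |g(x)-g(y)| : x,y \in \Z, \, |x-y| \leq n \}
\]
is finite for all $n \in \N$ and is $o(n^\gamma)$ as $n \to \infty$.
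\end{lemma}

\begin{proof}
First assume (M), and let $\sigma^2 := \Exp(X^2)$, which is positive by (I). Define
\[
k(x) := \Exp|x+X| - |x| = \Exp\bigl( |x+X| - |x| - X \sgn x \bigr),
\]
where $\sgn 0 := 0$. For $j \in \Z$, the numbers $|x+j|-|x|-j\sgn x$ are
non-negative, and their sum over $x \in \Z$ is $|j| + 2\sum_{0<l<|j|} l = j^2$.
Hence $k \geq 0$ and $\sum_x k(x) = \sigma^2$. The second difference of $|x|$ is
$2\cdot\1{x=0}$, so
\[
k(x+1) - 2k(x) + k(x-1) = 2\Pr(X=-x) - 2\cdot\1{x=0}.
\]
Therefore $\hat k(t) := \sum_x k(x)\re^{-ixt}$ satisfies
$(1-\cos t)\hat k(t) = 1-\phi(t)$. By~\eqref{eq:phi} and $\hat k(0)=\sigma^2$,
the function $\hat k$ has no zero. Wiener's lemma~\cite[Theorem~18.21]{rudin}
states that the reciprocal of a nowhere-vanishing, absolutely convergent Fourier
series is again an absolutely convergent Fourier series. Applied to $\hat k$, it
provides $b \in \ell^1(\Z)$, real because $k$ is real, with
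\[
\sum_j b(j) k(x-j) = \sigma^2 \1{x=0}, \qquad \sum_j b(j) = 1 .
\]
Put $a(x) := \sum_j b(j) ( |x-j| - |j| )$. By Fubini's theorem,
$La(x) = \sigma^2\1{x=0}$. With $s(x) := |x+1|-|x| \in \{-1,1\}$, dominated
convergence gives
\[
g(x+1)-g(x) = \sum_j b(j) \bigl( s(x-j) - s(x) \bigr) \to 0,
\text{ as } |x| \to \infty.
\]
So for each $\eps>0$ there is $C_\eps<\infty$ with
$\omega(n) \leq C_\eps + \eps n$ for all $n$, as required.

Now assume (S$_\alpha$). By Tonelli's theorem,
$\Exp|X| = \pi^{-1}\int_\R t^{-2}(1-\operatorname{Re}\phi(t)) \ud t < \infty$.
Let $\psi(t) := \beta|t|^\alpha/(1-\phi(t))$ for $0<|t|\leq\pi$, and $\psi(t):=0$
otherwise. By~\eqref{eq:phi} and (S$_\alpha$), $\psi$ is bounded and
$\psi(t) \to 1$ as $t \to 0$. Put
\[
a(x) := \frac{1}{\kappa} \int_\R \frac{1-\re^{ixt}}{|t|^{\alpha}} \, \psi(t) \ud t,
\]
which is real since $\psi(-t) = \overline{\psi(t)}$. As $\Exp|X|<\infty$, Fubini's
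theorem gives
\[
La(x) = \frac{\beta}{\kappa}\int_{-\pi}^{\pi} \re^{ixt} \ud t
= \frac{2\pi\beta}{\kappa} \1{x=0}.
\]
Subtracting~\eqref{eq:fourier} from the definition of $a$, we obtain
\[
\omega(n) \leq \frac{1}{\kappa}\int_\R \frac{\min(2,n|t|)}{|t|^\alpha} \, |\psi(t)-1| \ud t
= \frac{n^\gamma}{\kappa}\int_\R \frac{\min(2,|t|)}{|t|^\alpha} \, |\psi(t/n)-1| \ud t .
\]
The last integral is finite, and tends to $0$ by dominated convergence.
\end{proof}

For $y,z \in \R$ and a probability measure $\mu$ on $\R$, define
\[
K(y,z) := |y|^\gamma + |z|^\gamma - |y-z|^\gamma, \qquad
\Phi_\mu(z) := \int_\R K(y,z) \, \mu(\mathrm{d}y).
\]
We call $\Phi_\mu$ the \emph{potential} of $\mu$. The kernel $K$ is symmetric, and
subadditivity of $|\cdot|^\gamma$ gives
\begin{equation}\label{eq:K}
0 \leq K(y,z) \leq 2|z|^\gamma, \qquad |K(y,z)-K(y,z')| \leq 2|z-z'|^\gamma .
\end{equation}

\subsection{Saturated measures}
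\label{sec:saturated}

In this subsection $1<\alpha<2$ and $\gamma=\alpha-1$. If a probability measure
$\mu$ has finite $\gamma$th moment, then $\Phi_\mu$ is bounded and continuous,
by~\eqref{eq:K} and the symmetry of $K$. Hence the set
\[
D_\mu := \{ z \in \R : \Phi_\mu(z) < \sup\nolimits_\R \Phi_\mu \}
\]
is open. We call such a $\mu$ \emph{saturated} if it has a density $f \leq 1$ with
$f=1$ a.e.\ on $D_\mu$. The next two lemmas show that there is exactly one
saturated measure.

\begin{lemma}\label{lem:unique}
Any two saturated probability measures are equal.
\end{lemma}

\begin{proof}
Let $\mu, \tilde\mu$ be saturated, with densities $f, \tilde f$, and put
$\Delta := f - \tilde f$. Then $\int \Delta = 0$. Since $\Delta \geq 0$ a.e.\ on
$D_\mu$, we have $(\sup\Phi_\mu - \Phi_\mu)\Delta \geq 0$ a.e., and so
$\int \Phi_\mu \Delta \leq 0$. Likewise $\int \Phi_{\tilde\mu}\Delta \geq 0$.
On the other hand, \eqref{eq:fourier} yields
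\[
K(y,z) = \frac{1}{\kappa}\int_\R \frac{(1-\re^{iyt})(1-\re^{-izt})}{|t|^\alpha} \ud t,
\]
the usual spectral formula for the covariance of fractional Brownian motion.
The integral of the modulus of the integrand is at most a constant times
$|y|^\gamma$, so Fubini's theorem applies, and
\[
0 \geq \int (\Phi_\mu - \Phi_{\tilde\mu}) \Delta
= \iint K(y,z)\Delta(y)\Delta(z) \ud y \ud z
= \frac{1}{\kappa}\int_\R \Bigl| \int_\R \re^{iyt}\Delta(y) \ud y \Bigr|^2
\frac{\mathrm{d}t}{|t|^\alpha}.
\]
Thus the Fourier transform of $\Delta$ vanishes, and $\mu=\tilde\mu$.
\end{proof}

\begin{lemma}\label{lem:explicit}
We have $\alpha/4 < \ell_\alpha < 1/2$. The function $\rho_\alpha$
in~\eqref{eq:ell} is a probability density, equal to $1$ on
$[-\ell_\alpha,\ell_\alpha]$ and less than $1$ elsewhere. The corresponding measure
$\nu$ is saturated, with $D_\nu = (-\ell_\alpha,\ell_\alpha)$.
\end{lemma}

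\begin{proof}
Let $W$ have density $A_\alpha |w|^{\gamma}(1-w^2)^{-\alpha/2}$ on $(-1,1)$. Since
$1/A_\alpha = \Gamma(\frac\alpha2)\Gamma(1-\frac\alpha2)$, the beta integral shows
that this is a probability density and that
\[
\Exp(|W|^p) = \frac{\Gamma(\frac{\alpha+p}{2})}{\Gamma(\frac\alpha2)\,\Gamma(1+\frac p2)},
\text{ for } p > -\alpha .
\]
In particular $\Exp|W| = 2\ell_\alpha$ and $\Exp(W^2)=\alpha/2$. The bounds on
$\ell_\alpha$ follow from $W^2<|W|<1$, a.s.

Let $U$ be uniform on $[0,1]$ and independent of $W$, and put
$Z := \ell_\alpha U/W$. Then $\Exp(|Z|^\gamma)<\infty$, because $\gamma<\alpha$.
Given $|W|=w$, the variable $Z$ is uniform on $[-\ell_\alpha/w,\ell_\alpha/w]$.
So the density of $Z$ at $y$ is
\[
\frac{\Exp\bigl( |W| \, \1{|Wy| \leq \ell_\alpha} \bigr)}{\Exp|W|} = \rho_\alpha(y),
\]
which equals $1$ if $|y| \leq \ell_\alpha$ and is less than $1$ otherwise.

It remains to find $D_\nu$. Define
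\begin{equation}\label{eq:J}
J(x) := A_\alpha \int_{-1}^1 |x-w|^\gamma (1-w^2)^{-\alpha/2} \ud w .
\end{equation}
For $z \neq 0$, integration over $W$ gives
$\Exp(|Z-z|^\gamma) = |z|^\gamma \Exp J(\ell_\alpha U/z)$, so that
\[
\Phi_\nu(z) = \Exp(|Z|^\gamma) - |z|^\gamma \Exp\bigl( J(\ell_\alpha U/z) - 1 \bigr).
\]
By Lemma~\ref{lem:J}, $J=1$ on $[-1,1]$ and $J>1$ elsewhere. Hence $\Phi_\nu(z)$
equals $\Exp(|Z|^\gamma)$ for $|z| \geq \ell_\alpha$, and is strictly smaller for
$0<|z|<\ell_\alpha$. Also $\Phi_\nu(0)=0<\Exp(|Z|^\gamma)$. Thus
$D_\nu = (-\ell_\alpha,\ell_\alpha)$, and $\nu$ is saturated.
\end{proof}

\section{Proofs of the limit theorems for cluster growth}
\label{sec:proofs}

\subsection{Preliminaries: The potential at a vacant site}
\label{sec:vacant}

Write $\Phi_m := \Phi_{\mu_m}$. By homogeneity of $K$,
\begin{equation}\label{eq:Phi-m}
\Phi_m(x/m) = m^{-1-\gamma} \sum_{j=1}^m K(\xi_j,x).
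\end{equation}
We use the Azuma--Hoeffding inequality (see e.g.~\cite[Theorem~2.4.14]{mpw}) in the
following form. If $M$ is a supermartingale with $M_0=0$ and
$|M_n-M_{n-1}| \leq B$ for all $n$, then
$\Pr(M_m \geq x) \leq \exp(-x^2/(2mB^2))$ for $x>0$. The next result is our only
probabilistic estimate.

\begin{proposition}\label{prop:vacant}
Assume \textup{(I)}, and either \textup{(M)} or \textup{(S$_\alpha$)}. Almost
surely, for every $R \in \N$ and $\eps>0$, for all sufficiently large $m$,
\begin{equation}\label{eq:vacant}
\sup_{|z| \leq R} \Phi_m(z) \leq \Phi_m(v/m) + \eps,
\text{ for all } v \in \Z \setminus \Cl_m \text{ with } |v| \leq Rm .
\end{equation}
\end{proposition}

\begin{proof}
It is enough to treat a fixed $R$ and a fixed rational $\eps$. Take $m \in \N$ and
integers $v,w \in [-Rm,Rm]$, and set
\[
h(y) := a(y-v) - a(y-w).
\]
By Lemma~\ref{lem:kernel}, $Lh(y) \leq 0$ for $y \neq v$, and
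$|h| \leq (2Rm)^\gamma + \omega(2Rm) \leq Cm^\gamma$, where $C$ does not depend on
$m,v,w$.

Let $\cG_j := \sigma(S^{(1)},\ldots,S^{(j)})$. On $\{v \notin \Cl_{j-1}\}$, the
$j$th walk does not visit $v$ before time $\tau_j$. On this event, therefore,
$(h(S^{(j)}_{n\wedge\tau_j}))_{n \geq 0}$ is a bounded supermartingale
conditionally on $\cG_{j-1}$, and so $\Exp(h(\xi_j) \mid \cG_{j-1}) \leq h(0)$.
It follows that
\[
M_n := \sum_{j=1}^n \bigl( h(\xi_j)-h(0) \bigr) \1{v \notin \Cl_{j-1}}
\]
is a $(\cG_n)$-supermartingale with increments bounded by $2Cm^\gamma$. Hence
\[
\Pr\bigl( M_m \geq \tfrac{\eps}{2} m^{1+\gamma} \bigr)
\leq \exp\bigl( -\eps^2 m/(32C^2) \bigr).
\]
There are $(2Rm+1)^2$ pairs $(v,w)$, and if $v \notin \Cl_m$ then every indicator
in $M_m$ equals~$1$. By the Borel--Cantelli lemma, a.s., for all large $m$ and all
such pairs with $v \notin \Cl_m$,
\[
\sum_{j=1}^m \bigl( h(\xi_j)-h(0) \bigr) \leq \tfrac{\eps}{2} m^{1+\gamma}.
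\]
Replacing $a$ by $|\cdot|^\gamma$ turns $h(y)-h(0)$ into $K(y,w)-K(y,v)$, and
changes its value by at most $2\omega(2Rm)$. So, by~\eqref{eq:Phi-m},
\[
\Phi_m(w/m) - \Phi_m(v/m) \leq \tfrac{\eps}{2} + 2m^{-\gamma}\omega(2Rm).
\]
The last term tends to $0$. Finally, each $z \in [-R,R]$ lies within $1/m$ of one
of the points $w/m$, and then $|\Phi_m(z)-\Phi_m(w/m)| \leq 2m^{-\gamma}$,
by~\eqref{eq:K}.
\end{proof}

From now on we fix an outcome for which the conclusion of
Proposition~\ref{prop:vacant} holds.

\subsection{Finite variance}
\label{sec:finite}

Here $\gamma=1$, so $K(y,z) = 2\min(|y|,|z|)\1{yz>0}$. The potential therefore keeps
increasing beyond a vacant site unless few particles lie further out.

\begin{proof}[Proof of Theorem~\ref{thm:light}]
At time $m$, let $v_+$ and $-v_-$ be the vacant sites closest to $0$ on the right
and on the left. Let $n_+$ and $n_-$ be the numbers of sites of $\Cl_m$ in
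$(v_+,\infty)$ and in $(-\infty,-v_-)$. Then $r_m = \min(v_+,v_-)-1$ and
\begin{equation}\label{eq:count}
v_+ + v_- + n_+ + n_- = m+2 .
\end{equation}
Put $p := v_+/m$ and $q := v_-/m$. Both are at most $2$, and we shall
use~\eqref{eq:vacant} with $R=3$. The $n_+ \leq m$ occupied sites beyond $v_+$ are
distinct integers, so
\[
\Phi_m(p+1) - \Phi_m(p) = \frac{2}{m^2} \sum_{y \in \Cl_m, \, y>v_+} \min(y-v_+,m)
\geq \frac{2}{m^2}\sum_{l=1}^{n_+} l \geq \frac{n_+^2}{m^2}.
\]
Since $v_+$ is vacant, \eqref{eq:vacant} gives $n_+=o(m)$. In the same way
$n_-=o(m)$, and so $p+q \to 1$, by~\eqref{eq:count}. Next,
\[
\Phi_m(p) = \frac{v_+(v_+-1) + 2n_+v_+}{m^2} = p^2+o(1),
\]
and likewise $\Phi_m(-q) = q^2+o(1)$. Applying~\eqref{eq:vacant} at both $v_+$ and
$-v_-$ gives $\Phi_m(p)-\Phi_m(-q) \to 0$, that is, $(p-q)(p+q) \to 0$. Hence $p$
and $q$ both tend to $1/2$, and so does $r_m/m$.
\end{proof}

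\subsection{Infinite variance}
\label{sec:infinite}

We show that every limit point of $\mu_m$ is saturated. Both bounds on $r_m$ then
follow from Lemma~\ref{lem:explicit}.

\begin{proof}[Proof of Theorem~\ref{thm:heavy}]
We begin with tightness. As $\#\Cl_m=m+1$, some $v \in [-m,m]$ is vacant, and
$\Phi_m(v/m) \leq 2$ by~\eqref{eq:K}. So~\eqref{eq:vacant} gives
$\limsup_m \Phi_m(z) \leq 2$ for every $z \in \R$. If $yz \geq 0$, then
$|y-z| \leq \max(|y|,|z|)$, and hence $K(y,z) \geq \min(|y|,|z|)^\gamma$. Since
$K \geq 0$, we deduce that, for every $R>0$,
\[
\limsup_{m\to\infty} \int \min(|y|,R)^\gamma \, \mu_m(\mathrm{d}y)
\leq \limsup_{m\to\infty} \bigl( \Phi_m(R)+\Phi_m(-R) \bigr) \leq 4 .
\]
Thus $(\mu_m)$ is tight, and each of its weak limit points has finite $\gamma$th
moment.

Suppose that $\mu_m \to \mu$ weakly along a subsequence. For every bounded open
interval $I$ we have $\mu_m(I) \leq |I|+1/m$, and so $\mu(I) \leq |I|$. Hence $\mu$
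has a density $f \leq 1$. Each $K(\cdot,z)$ is bounded and continuous, so
$\Phi_m \to \Phi_\mu$ pointwise along the subsequence. By~\eqref{eq:K}, this
convergence is uniform on compact sets.

Let $I \subset D_\mu$ be a compact interval. Choose $z \in \R$ and $\eps>0$ with
$\Phi_\mu(z) > \max_I \Phi_\mu + \eps$. Then $\Phi_m(z) > \max_I \Phi_m + \eps$ for
all large $m$ in the subsequence. Comparing this with~\eqref{eq:vacant}, for $R$
such that $[-R,R]$ contains $I$ and $z$, we find that
\begin{equation}\label{eq:filled}
\Z \cap mI \subseteq \Cl_m, \text{ for all large $m$ in the subsequence.}
\end{equation}
As $I$ is closed, $\mu(I) \geq \limsup \mu_m(I) = |I|$, with the $\limsup$ taken
along the subsequence. So $f=1$ a.e.\ on $D_\mu$, and $\mu$ is saturated. By
Lemmas~\ref{lem:unique} and~\ref{lem:explicit}, $\mu=\nu$. Hence the whole sequence
$\mu_m$ converges weakly to $\nu$.

If $0<u<\ell_\alpha$, then $I=[-u,u]$ lies in $D_\nu$, and~\eqref{eq:filled},
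applied to the whole sequence, gives $\liminf r_m/m \geq u$. If $u>\ell_\alpha$,
then $\mu_m([-u,u]) \to \nu([-u,u]) < 2u$, by Lemma~\ref{lem:explicit}. But
$r_m \geq um$ implies $\mu_m([-u,u]) = 2\lfloor um \rfloor/m$, so this can happen
for only finitely many $m$. Therefore $r_m/m \to \ell_\alpha$. The bounds on
$\ell_\alpha$ are part of Lemma~\ref{lem:explicit}.
\end{proof}

\appendix

\section{An integral identity}
\label{sec:appendix}

For completeness, we prove the classical fact used in Lemma~\ref{lem:explicit}.

\begin{lemma}\label{lem:J}
Let $1<\alpha<2$ and $\gamma=\alpha-1$. The function $J$ in~\eqref{eq:J} satisfies
$J(x)=1$ for $|x| \leq 1$, and $J(x)>1$ for $|x|>1$.
\end{lemma}

\begin{proof}
By the beta integral, $J(0)=1$. By Fubini's theorem, $J$ is absolutely continuous
on $[-1,1]$, and for a.e.\ $x \in (-1,1)$,
\[
J'(x) = \gamma A_\alpha \int_{-1}^1 \sgn(x-w)\,|x-w|^{\alpha-2}(1-w^2)^{-\alpha/2} \ud w .
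\]
Substitute $w=(x+s)/(1+xs)$, for $s \in (-1,1)$. Then
\[
w-x = \frac{s(1-x^2)}{1+xs}, \qquad 1-w^2 = \frac{(1-x^2)(1-s^2)}{(1+xs)^2},
\qquad \frac{\mathrm{d}w}{\mathrm{d}s} = \frac{1-x^2}{(1+xs)^2}.
\]
The powers of $1+xs$ cancel, leaving
\[
J'(x) = -\gamma A_\alpha (1-x^2)^{\frac{\alpha}{2}-1}
\int_{-1}^1 \sgn(s)\,|s|^{\alpha-2}(1-s^2)^{-\alpha/2} \ud s = 0,
\]
since the integrand is integrable and odd. So $J=1$ on $[-1,1]$. If $|x|>1$, then
$|x-w| > |\sgn(x) - w|$ for all $w \in (-1,1)$, whence $J(x) > J(\sgn x) = 1$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{blachere}
S.\ Blach\`ere, Agr\'egation limit\'ee par diffusion interne sur $\Z^d$.
\emph{Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.}\ {\bf 38} (2002) 613--648.

\bibitem{bgr}
R.M.\ Blumenthal, R.K.\ Getoor, and D.B.\ Ray, On the distribution of first hits
for the symmetric stable processes.
\emph{Trans.\ Amer.\ Math.\ Soc.}\ {\bf 99} (1961) 540--554.

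\bibitem{dtw}
C.\ da~Costa, D.\ Thacker, and A.\ Wade, Long-range one-dimensional internal
diffusion-limited aggregation. Preprint (2024, since revised) arXiv:2411.10113.

\bibitem{df}
P.\ Diaconis and W.\ Fulton, A growth model, a game, an algebra, Lagrange
inversion, and characteristic classes.
\emph{Rend.\ Semin.\ Mat.\ Univ.\ Politec.\ Torino} {\bf 49} (1991) 95--119.

\bibitem{ds}
P.D.\ Dragnev and E.B.\ Saff, Constrained energy problems with applications to
orthogonal polynomials of a discrete variable.
\emph{J.\ Anal.\ Math.}\ {\bf 72} (1997) 223--259.

\bibitem{efp}
P.\ Erd\H{o}s, W.\ Feller, and H.\ Pollard, A property of power series with
positive coefficients. \emph{Bull.\ Amer.\ Math.\ Soc.}\ {\bf 55} (1949) 201--204.

\bibitem{fj}
S.\ Fr\'ometa and M.\ Jara, Scaling limit for a long-range divisible sandpile.
arXiv:1507.03624.

\bibitem{gq}
J.\ Gravner and J.\ Quastel, Internal DLA and the Stefan problem.
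\emph{Ann.\ Probab.}\ {\bf 28} (2000) 1528--1562.

\bibitem{jls}
D.\ Jerison, L.\ Levine, and S.\ Sheffield, Logarithmic fluctuations for internal
DLA. \emph{J.\ Amer.\ Math.\ Soc.}\ {\bf 25} (2012) 271--301.

\bibitem{kesten-a}
H.\ Kesten, On a theorem of Spitzer and Stone and random walks with absorbing
barriers. \emph{Illinois J.\ Math.}\ {\bf 5} (1961) 246--266.

\bibitem{kesten-b}
H.\ Kesten, Random walks with absorbing barriers and Toeplitz forms.
\emph{Illinois J.\ Math.}\ {\bf 5} (1961) 267--290.

\bibitem{lbg}
G.F.\ Lawler, M.\ Bramson, and D.\ Griffeath, Internal diffusion limited
aggregation. \emph{Ann.\ Probab.}\ {\bf 20} (1992) 2117--2140.

\bibitem{lp}
L.\ Levine and Y.\ Peres, Scaling limits for internal aggregation models with
multiple sources. \emph{J.\ Anal.\ Math.}\ {\bf 111} (2010) 151--219.

\bibitem{md}
P.\ Meakin and J.M.\ Deutch, The formation of surfaces by diffusion limited
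annihilation. \emph{J.\ Chem.\ Phys.}\ {\bf 85} (1986) 2320--2325.

\bibitem{mpw}
M.\ Menshikov, S.\ Popov, and A.\ Wade, \emph{Non-homogeneous Random Walks}.
Cambridge University Press, Cambridge, 2016.

\bibitem{rakhmanov}
E.A.\ Rakhmanov, Equilibrium measure and the distribution of zeros of the extremal
polynomials of a discrete variable. \emph{Sb.\ Math.}\ {\bf 187} (1996) 1213--1228.

\bibitem{riesz}
M.\ Riesz, Int\'egrales de Riemann--Liouville et potentiels.
\emph{Acta Sci.\ Math.\ (Szeged)} {\bf 9} (1938) 1--42.

\bibitem{rudin}
W.\ Rudin, \emph{Real and Complex Analysis}. 3rd ed., McGraw-Hill, New York, 1987.

\bibitem{spitzer}
F.\ Spitzer, \emph{Principles of Random Walk}. 2nd ed., Springer, New York, 1976.

\end{thebibliography}
\end{document}
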